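# An integral test for the favorite points of symmetric Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact rate of escape of the favorite points of a symmetric Lévy process, at zero and at infinity, under a one-sided scaling condition on the characteristic exponent. The answer is an integral test involving $\int f(t)\log^2(1/f(t))\,dt/t$. For a symmetric $\alpha$-stable process, $1<\alpha\le2$, the critical rate is $t^{1/\alpha}/\big(\log t\,(\log\log t)^3\big)$. The test also holds for simple random walk, and it appears to be new even for Brownian motion.

## 1. Introduction

Let $X$ be a real symmetric Lévy process with $X_0=0$ and $\mathbb Ee^{i\lambda X_t}=e^{-t\psi(\lambda)}$. We assume throughout that $X$ has jointly continuous local times $L_t^x$, normalized as occupation densities. Put $L^*_t=\max_xL^x_t$ and

$$V_t=\min\{|x|:L^x_t=L^*_t\},\qquad \overline V_t=\max\{|x|:L^x_t=L^*_t\}.$$

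Define

$$\phi(x)=2\int_{1/x}^\infty\frac{d\lambda}{\psi(\lambda)},\qquad \rho=\phi^{-1},\qquad D=\text{the inverse of }x\mapsto x\phi(x).$$

Thus $D(t)$ is the spatial scale at time $t$, and $\rho(u)$ is the spatial scale when the local time at $0$ equals $u$. In the $\alpha$-stable case, $D(t)=ct^{1/\alpha}$ and $\rho(u)=c'u^{1/(\alpha-1)}$.

### 1.1 Previous results

**Brownian motion and simple random walk.** Bass and Griffin [3] proved that $\liminf_{t\to\infty} V_t(\log t)^\gamma/\sqrt t$ is $0$ for $\gamma<1$ and $\infty$ for $\gamma>11$. Lifshits and Shi [11] showed that it is $0$ for $\gamma=1$. Bass [1] proved that it is $\infty$ for every $\gamma>1$, as had been asserted in [11]. The exact rate was asked for in [3], and an integral test is recorded as an open problem in [6] and [19].

**Stable processes.** Bass, Eisenbaum and Shi [2] proved that $V_t(\log t)^\gamma/t^{1/\alpha}\to\infty$ for $\gamma>9/(\alpha-1)$. Marcus [12] extended their method to certain regularly varying exponents. See also [14, Chapter 11].

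**Lévy processes.** Li, Xiao and Yang [10] considered pure-jump processes whose Lévy measure has a density $\nu'$ and tail $\bar\nu$. They assume that the lower and upper limits $\underline\alpha,\overline\alpha$ of $x\nu'(x)/\bar\nu(x)$ at zero (respectively, at infinity) satisfy $1<\underline\alpha\le\overline\alpha<2$. Their main theorem states that, as $t\to0$ (respectively, $t\to\infty$),

$$\frac{V_t}{\rho\big(L^0_t/|\log L^0_t|^{a}\big)}\to\infty\quad\text{a.s.}\tag{1.1}$$

for $a>2(\overline\alpha-1)/(2-\overline\alpha)$. With a Gaussian component they obtain $a>8$ at zero. They leave the case $\overline\alpha=2$ open. I know of no matching converse for any process with jumps.

### 1.2 Results

Let $t_*\in\{0,\infty\}$. Our hypothesis $(S_{t_*})$ is that, for some $\alpha>1$ and $c,\theta_0>0$,

$$\frac{\psi(\lambda)}{\psi(\theta)}\ge c\Big(\frac\lambda\theta\Big)^{\alpha}\qquad\text{for }\begin{cases}\theta_0\le\theta\le\lambda&\text{if }t_*=0,\\ 0<\theta\le\lambda\le\theta_0&\text{if }t_*=\infty.\end{cases}$$

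Gaussian components and singular Lévy measures are allowed. Condition $(S_0)$ by itself implies joint continuity of the local times [13]. Write

$$h(\varepsilon)=\varepsilon\log^2(1/\varepsilon).$$

This function is increasing on $(0,e^{-2}]$.

**Theorem 1.** *Assume $(S_{t_*})$. Let $f$ be defined near $t_*$, take values in $(0,e^{-2}]$, and be nonincreasing as $t$ moves towards $t_*$. Let*

$$I(f)=\int f(t)\log^2\frac1{f(t)}\,\frac{dt}t,$$

*where the integral is over a neighborhood of $t_*$.*

*(i) If $I(f)<\infty$, then almost surely*

$$\lim_{t\to t_*}\frac{V_t}{D(t)f(t)}=\lim_{t\to t_*}\frac{V_t}{\rho(L^0_t)f(L^0_t)}=\infty.$$

*(ii) If $I(f)=\infty$, then almost surely*

$$\liminf_{t\to t_*}\frac{\overline V_t}{D(t)f(t)}=\liminf_{t\to t_*}\frac{\overline V_t}{\rho(L^0_t)f(L^0_t)}=0.$$

For example, for every symmetric $\alpha$-stable process with $1<\alpha\le2$, both at zero and at infinity,

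$$\liminf\frac{|\log t|\,(\log|\log t|)^\gamma}{t^{1/\alpha}}\,V_t=\begin{cases}0,&\gamma\le3,\\ \infty,&\gamma>3,\end{cases}\qquad\text{a.s.}$$

The test reflects the following two-sided estimate.

**Theorem 2.** *Assume $(S_\infty)$. There are $\varepsilon_0,x_0,c,C>0$ such that, whenever $\varepsilon\le\varepsilon_0$ and $\varepsilon D(T)\ge x_0$,*

$$c\,h(\varepsilon)\le\mathbb P\big(V_t\le\varepsilon D(T)\text{ for some }t\ge T\big)\le C\,h(\varepsilon).$$

**Theorem 3.** *Let $K_n$ be any favorite site at time $n$ of simple random walk on $\mathbb Z$, and let $f$ be as in Theorem 1 with $t_*=\infty$. Almost surely, $\liminf_n |K_n|/(\sqrt n f(n))$ equals $\infty$ if $I(f)<\infty$, and equals $0$ if $I(f)=\infty$.*

### 1.3 Comparison with [10]

The single inequality $\underline\alpha>1$ implies our hypothesis. Indeed, it gives $\bar\nu(y)\le (x/y)^\alpha\bar\nu(x)$ for some $\alpha\in(1,2)$ and all $x\le y$ near $t_*$. Hence $\bar\nu(x/K)\ge2\bar\nu(x)$ for some $K$, and so $\bar\nu(x)\le K^2x^{-2}\int_{|y|\le x}y^2\nu(dy)$. The Lévy–Khintchine formula then gives $\psi(1/x)\asymp g(x)/x^2$, where $g(x)=\int_0^xy\bar\nu(y)\,dy$. Finally,

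$$g(y)-g(x)\le Cx^2\bar\nu(x)(y/x)^{2-\alpha}\le Cg(x)(y/x)^{2-\alpha},$$

which yields $(S_{t_*})$. So Theorem 1 settles the open case $\overline\alpha=2$.

By Theorem 1 and Lemma 4(a) below, (1.1) always holds for $a>1$. Under the assumptions of [10] one has $\phi(y)/\phi(x)\le C_\delta(y/x)^{\overline\alpha-1+\delta}$ for every $\delta>0$, so (1.1) holds for all $a>\overline\alpha-1$. For stable processes it fails at $a=\alpha-1$.

### 1.4 Method

As in [2], we pass to a Gaussian process by the generalized Ray–Knight theorem. Using the location of the maximum to estimate persistence probabilities is Molchan's idea [15]. Absorbing short time increments into a moving boundary is an idea of Bass [1].

The main new ingredient is Proposition 8. It measures, up to constants, the effect of raising or lowering a barrier separately at each spatial scale. Sharp persistence asymptotics for rough fractional Brownian motion are the subject of the recent preprint [20], which we do not use.

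The factor $\log^2$ arises as follows. A favorite point near $0$ imposes a constraint at $n\asymp\log(1/\varepsilon)$ scales. A relative time increment $\delta$ moves each constraint by about $\sqrt\delta$. The event therefore lasts for a relative time of order $n^{-2}$.

## 2. Preliminaries

### 2.1 Conventions and tools

We treat both values of $t_*$ together, and we may assume that $X$ is recurrent. Under $(S_\infty)$ this is automatic, since $\psi(\theta)\le C\theta^\alpha$ near $0$. Under $(S_0)$, delete the jumps of size greater than $1$. The new process is recurrent and agrees with $X$ up to a positive random time. Its exponent differs from $\psi$ by a bounded function. So $(S_0)$ persists, and $\phi,\rho,D$ change near $0$ only by bounded factors.

A length $x>0$ is *admissible* if $x\le x_0$ (when $t_*=0$) or $x\ge x_0$ (when $t_*=\infty$). We take $x_0$ close enough to $t_*$ that the estimates below also apply to the finitely many fixed multiples of admissible lengths that occur. Constants $c,C$ depend only on $X$ unless stated otherwise. "Small" means smaller than such a constant.

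Let $\tau(u)=\inf\{t:L^0_t>u\}$. This is a driftless subordinator whose Laplace exponent $\Phi$ satisfies

$$\frac1{\Phi(q)}=\frac1\pi\int_0^\infty\frac{d\lambda}{q+\psi(\lambda)}.$$

The excursions from $0$, indexed by local time, form a Poisson process with intensity $du\otimes\mathbf n$; see [4, Chapters IV–V]. Put

$$\ell_u(x)=L^x_{\tau(u)},\qquad Z_u(x)=\ell_u(x)-u.$$

The process $u\mapsto Z_u$ has stationary independent increments, and $Z_u(0)=0$. Adding excursions can only increase $Z_u$.

Let $\eta$ be a centered Gaussian process with stationary increments, independent of $X$, with $\eta(0)=0$ and

$$\mathbb E\eta(x)^2=\sigma^2(x)=\frac2\pi\int_0^\infty\frac{1-\cos\lambda x}{\psi(\lambda)}\,d\lambda.$$

It has a continuous version [13]. Its covariance is $\Gamma(x,y)=\mathbb E^xL^y_{T_0}$, where $T_0$ is the hitting time of $0$ [5, Theorem 6.1]. By symmetry and the strong Markov property,

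$$0\le\Gamma(x,y)\le\min\{\sigma^2(x),\sigma^2(y)\}.\tag{2.1}$$

We use five known results.

* **Ray–Knight theorem** [5, Theorem 1.1]. For each $u>0$, as processes in $x$,
$$Z_u+\tfrac12\eta^2\overset d=\sqrt{2u}\,\eta+\tfrac12\eta^2.\tag{2.2}$$
* **Pitt's inequality** [16]. For a Gaussian vector with nonnegative covariances, two decreasing events are positively correlated. An increasing event and a decreasing event are negatively correlated.
* **Prékopa's theorem** [17]. Marginals of log-concave functions are log-concave. In particular, the distribution function of a Gaussian vector is log-concave.
* **Harris's inequality** [7, Theorem 20.4]. Two square-integrable increasing functionals of a Poisson process are positively correlated.
* **Gaussian concentration** [8]. If $G$ is $K$-Lipschitz along the Cameron–Martin space of $\eta$, then $\mathbb P(|G(\eta)-\mathbb EG(\eta)|\ge y)\le2e^{-y^2/(2K^2)}$.

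By continuity, the theorems of Pitt and Prékopa extend to the barrier events for $\eta$ used below. We also use the elementary fact that

$$\|Y\|_p\le ap\ \text{ for all }p\ge1\quad\Longrightarrow\quad\mathbb Ee^{|Y|/(2ea)}\le2.\tag{2.3}$$

### 2.2 Scale estimates

Write $s(x)=\sqrt{\phi(x)}$ and $M(x)=\sup_{|y|\le x}|\eta(y)|$.

**Lemma 4.** *For admissible $x\le y$:*

*(a) $c(y/x)^{\alpha-1}\le\phi(y)/\phi(x)\le Cy/x$.*

*(b) $\sigma^2(x)\asymp\sup_{|z|\le x}\sigma^2(z)\asymp\phi(x)$.*

*(c) $\Phi\big(1/(x\phi(x))\big)\asymp1/\phi(x)$, and $\mathbb P(\tau(u)\ge x\phi(x))\le Cu/\phi(x)$ for all $u>0$.*

*(d) $\mathbb P(\sup_{t\le T}|X_t|\ge x)\le CT/(x\phi(x))$ for all $T>0$.*

*(e) $\|M(x)\|_p\le C\sqrt p\,s(x)$ for all $p\ge1$.*

*Proof.* The function $\sqrt\psi$ is subadditive, and $\psi$ is increasing up to a constant factor in the scaling range. Hence $\psi(\lambda)/\psi(\theta)\le C(\lambda/\theta)^2$ for $\theta\le\lambda$ in that range.

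Put $m(x)=1/(x\psi(1/x))$. The two scaling bounds give

$$\int_0^\infty\frac{\min(1,\lambda^2x^2)}{\psi(\lambda)}\,d\lambda\le Cm(x).$$

Here the frequencies outside the scaling range contribute $O(x^2)$ if $t_*=0$, and $O(1)$ if $t_*=\infty$. In either case this is $O(m(x))$. On the other hand, the interval $[1/x,2/x]$ contributes at least $cm(x)$ to both $\phi(x)$ and $\sigma^2(x)$. This proves $\phi\asymp m$, (a) and (b).

Let $q=1/(x\phi(x))\asymp\psi(1/x)$. The same interval gives $1/\Phi(q)\ge c\phi(x)$. Splitting the integral at $1/x$ gives $1/\Phi(q)\le\phi(x)$. Also $\mathbb P(\tau(u)\ge1/q)\le C\,\mathbb E(1-e^{-q\tau(u)})\le Cu\Phi(q)$. This proves (c).

By Lévy's maximal inequality and the truncation inequality for characteristic functions, the probability in (d) is at most $CT\sup_{\lambda\le4/x}\psi(\lambda)\le CT\psi(1/x)$.

For (e), chain along the grids of mesh $2^{-i}x$. Level $i$ contributes at most $C\sqrt{i+1}\,2^{-i(\alpha-1)/2}s(x)$ to $\mathbb EM(x)$. If $t_*=\infty$, stop at a mesh of order $x_0$. The remainder is then bounded by a maximum of $O(x)$ identically distributed subgaussian variables, so its mean is $O(\sqrt{\log(2+x)})=O(s(x))$. Thus $\mathbb EM(x)\le Cs(x)$, and Gaussian concentration gives (e). ∎

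**Lemma 5.** *For admissible $r$, all $\delta>0$ and all $p\ge1$,*

$$\Big\|\sup_{v\le\delta}\sup_{|x|\le r}|Z_v(x)|\Big\|_p\le Cp\big(\sqrt\delta\,s(r)+\phi(r)\big).$$

*Proof.* By (2.2), the $L^p$ norm of $\sup_{|x|\le r}|Z_\delta(x)|$ is at most $\sqrt{2\delta}\|M(r)\|_p+\|M(r)^2\|_p$. Also by (2.2), $\mathbb EZ_v(x)=0$. So $v\mapsto\sup_{|x|\le r}|Z_v(x)|$ is a right-continuous submartingale. For $p\ge2$, apply Doob's inequality and Lemma 4(e). The case $p<2$ follows. ∎

## 3. A Gaussian barrier estimate

Let $A(r,R)=\{x:r\le|x|\le R\}$. All radii in this section are admissible.

**Lemma 6.** *For $\Lambda\ge2$ and $K>0$ there is $c(\Lambda,K)>0$ such that*

$$\mathbb P\big(\eta\ge Ks(\Lambda r)\text{ on }A(r,\Lambda r)\big)\ge c(\Lambda,K).$$

*The same holds for $-\eta$.*

*Proof.* Constants in this proof may depend on $\Lambda$. We have $2\Gamma(x,y)=\sigma^2(x)+\sigma^2(y)-\sigma^2(x-y)$. By Lemma 4 there is therefore $\beta>0$ such that $\Gamma(x,y)\ge c\phi(r)$ whenever $x\in A(r,\Lambda r)$ and $|y-x|\le\beta r$.

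Let $\xi$ be $\int_{-\Lambda r}^{\Lambda r}\eta(y)\,dy$ divided by its standard deviation, which is at most $Crs(r)$. Put $\chi(x)=\mathbb E[\eta(x)\xi]$. Since $\Gamma\ge0$, we have $cs(r)\le\chi\le Cs(r)$ on the annulus.

The process $\eta-\chi\xi$ is independent of $\xi$. By Lemma 4(e), it is at least $-Cs(r)$ throughout the annulus with probability at least $1/2$. Now require $\xi$ to exceed a sufficiently large constant. ∎

Given $\Lambda\ge2$ and $R=r\Lambda^n$ with $n\ge1$, write

$$r_k=r\Lambda^k,\qquad s_k=s(r_k),\qquad B_k=A(r_{k-1},r_k).$$

Lemma 4(a) gives

$$s_j/s_k\le C\Lambda^{-(k-j)(\alpha-1)/2}\qquad(0\le j\le k\le n).\tag{3.1}$$

For $b\in\mathbb R^n$ define

$$\Pi(b)=\mathbb P(\eta\le b_ks_k\text{ on }B_k\text{ for }1\le k\le n),\qquad F=\log\Pi.$$

The function $F$ is nondecreasing in each coordinate. It is finite by Pitt's inequality and Lemma 6, and concave by Prékopa's theorem.

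Let $e_k$ be the $k$th unit vector. If $b_k\ge-1$, then Pitt's inequality gives

$$\Pi(b-e_k)\ge\Pi(b)\,\mathbb P(\eta\le-2s_k\text{ on }B_k).$$

Thus $F(b)-F(b-e_k)\le C_\Lambda$. By concavity, $F(b+ye_k)-F(b)\le C_\Lambda y$ for all $y\ge0$. Changing one coordinate at a time, we obtain

$$0\le F(b')-F(b)\le C_\Lambda\sum_k(b_k'-b_k)\qquad\text{if }-1\le b_k\le b'_k\text{ for all }k.\tag{3.2}$$

**Lemma 7.** *Let $p(r,R)=\mathbb P(\eta\le0\text{ on }A(r,R))$. There is $c_0>0$ such that, for $r\le R$,*

$$c_0\,r/R\le p(r,R)\le r/R.$$

*Moreover, for $y\ge0$,*

$$\mathbb P\big(\eta\le0\text{ on }A(r,R),\ M(R)\ge2y\big)\le\frac rR\,\mathbb P(M(2R)\ge y).\tag{3.3}$$

*Proof.* The process $\eta^z=\eta(z+\cdot)-\eta(z)$ has the law of $\eta$. Consider the events $\{\eta^z\le0\text{ on }A(r,R)\}$ for $z\in r\mathbb Z\cap[0,R]$. There are at least $R/r$ of them. They are almost surely disjoint, since two of them together force $\eta(z)=\eta(z')$. Also $\sup_{|x|\le R}|\eta^z(x)|\le2M(2R)$. This proves (3.3), and $y=0$ gives the upper bound on $p$.

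For the lower bound we may assume, by monotonicity, that $R=2^nr$ with $n\ge1$. Let $m=\max_{|x|\le r}\eta(x)$ and $G=\{\eta\le m\text{ on }A(r,R)\}$.

By Lemma 6, with probability at least $c$ we have $\eta<0$ on $A(R,2R)$. In that case the maximum of $\eta$ on $[-2R,2R]$ is attained in $[-R,R]$. Then $G$ holds for $\eta^z$ for some $z\in r\mathbb Z\cap[-R,R]$. Therefore $\mathbb P(G)\ge cr/R$.

On the other hand, Pitt's inequality, Lemma 4(e), and (3.1)–(3.2) with $\Lambda=2$ give

$$\begin{aligned}\mathbb P(G)&\le\sum_{j\ge0}\mathbb P\big(m>(j-1)s(r)\big)\,\mathbb P\big(\eta\le js(r)\text{ on }A(r,R)\big)\\&\le\sum_{j\ge0}Ce^{-cj^2}e^{Cj}p(r,R)\le Cp(r,R).\qquad∎\end{aligned}$$

**From now on we fix $\Lambda=4/c_0^2$.**

**Proposition 8.** *For $R=r\Lambda^n$ and all $b\in\mathbb R^n$,*

$$\Pi(b)\le\Lambda^{-n}\exp\Big(C\sum_k\min(b_k^+,1)-c\sum_kb_k^-\Big).\tag{3.4}$$

*Moreover,*

$$\mathbb P\big(\eta\le-s(r)\text{ on }A(r,R)\big)\ge c\Lambda^{-n}.\tag{3.5}$$

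*Proof.* Choose a constant $K$ with $\mathbb P(M(r_k)\le Ks_k)\ge1/2$ for all $k$. By Pitt's inequality and Lemma 7,

$$\Pi(Ke_k)\ge\tfrac12\,p(r,r_{k-1})\,p(r_k,R)\ge\tfrac12c_0^2\Lambda\cdot\Lambda^{-n}\ge2\Pi(0).$$

Let $g$ be a supergradient of the concave function $F$ at $0$, so that $F(b)\le F(0)+\sum_k g_kb_k$ for all $b$. Taking $b=Ke_k$ gives $g_k\ge(\log2)/K$. Taking $b=-e_k$ and using (3.2) gives $g_k\le C$. Since $\Pi(0)\le\Lambda^{-n}$, this proves (3.4) when all $b_k\le1$.

For general $b$, put $b'_k=\min(b_k,1)$. Pitt's inequality and Lemma 6 give $\Pi(b')\ge\Pi(b)\,c^{\#\{k:\,b_k>1\}}$, and (3.4) follows.

For (3.5), apply (3.2) with $b_k=-s_0/s_k$ and $b'=0$, and use (3.1) and Lemma 7. ∎

## 4. Local times at one or two inverse local times

**Lemma 9.** *Let $r$ and $R=r\Lambda^n$ be admissible, with $\phi(R)\le u$. For all $b\in\mathbb R^n$,*

$$\mathbb P\big(Z_u\le\sqrt{2u}\,b_ks_k\text{ on }B_k\text{ for all }k\big)\le C\Lambda^{-n}\exp\Big(C\sum_k\min(b_k^+,1)-c\sum_kb_k^-\Big).\tag{4.1}$$

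*If $w$ is admissible and $\phi(w)/u$ is small, then*

$$\mathbb P\big(Z_u\le0\text{ on }A(r,R),\ \tau(u)<uw/8\big)\le C\Lambda^{-n}e^{-c\sqrt u/s(w)}.\tag{4.2}$$

*Proof.* Put $a_k=K(s_k/s_n)^{1/2}$ and

$$G=\{\tfrac12M(r_k)^2\le\sqrt{2u}\,a_ks_k\text{ for all }k\}.$$

Since $\sqrt u\ge s_n$, Markov's inequality gives $\mathbb P(G^c)\le CK^{-1}\sum_k(s_k/s_n)^{1/2}$. By (3.1) we can fix $K$ so that $\mathbb P(G)\ge1/2$. Then $\sum_k a_k\le C$.

Intersect the event in (4.1) with the independent event $G$ and use (2.2). This bounds the left side of (4.1) by $2\Pi(b+a)$. Now (4.1) follows from (3.4).

For (4.2), note that $\tau(u)=\int\ell_u(x)\,dx$. If $\tau(u)<uw/8$, then $\ell_u\le u/4$ on at least half of $[0,w]$. By Fubini's theorem it suffices to bound

$$q(x)=\mathbb P\big(Z_u\le0\text{ on }A(r,R),\ \ell_u(x)\le u/4\big)$$

uniformly in $x\in[0,w]$.

Intersect with $G\cap\{\eta(x)^2\le u/2\}$, which has probability at least $1/4$. On the intersection, $\ell_u(x)+\frac12\eta(x)^2\le u/2$. So (2.2) gives

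$$\begin{aligned}q(x)&\le4\,\mathbb P\big(\eta\le a_ks_k\text{ on each }B_k,\ \eta(x)\le-(\sqrt2-1)\sqrt u\big)\\&\le4e^{-c\sqrt u/s(w)}\,\mathbb E\big[e^{-\eta(x)/s(w)};\ \eta\le a_ks_k\text{ on each }B_k\big].\end{aligned}$$

By the Cameron–Martin formula, the last expectation equals

$$e^{\sigma^2(x)/(2\phi(w))}\,\mathbb P\big(\eta-\Gamma(\cdot,x)/s(w)\le a_ks_k\text{ on each }B_k\big).$$

By (2.1), this is at most $C\Pi(a+a')$, where $a_k'=C\min\{s_k/s(w),\,s(w)/s_k\}$. By (3.1), $\sum_k a'_k\le C$. Apply (3.4). ∎

For a constant $\kappa\in(0,1)$ chosen in the next lemma, define

$$\begin{aligned}N_u(r)&=\{Z_u(x)\le0\text{ for all }|x|\ge r\},\\ E_u(r)&=\{Z_u(x)\le-\phi(r)\text{ for all }|x|\ge r\}\cap\{\tau(u)\ge\kappa u\rho(u)\}.\end{aligned}$$

Then $E_u(r)\subset N_u(r)$. On $E_u(r)$ we have $\overline V_{\tau(u)}<r$.

**Lemma 10.** *One can choose $\kappa$ so that $\mathbb P(E_u(r))\ge cr/\rho(u)$ whenever $r$ and $\rho(u)$ are admissible and $r/\rho(u)$ is small.*

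*Proof.* Let $R=r\Lambda^n$ be maximal subject to $\phi(R)\le\kappa_1u$, where $\kappa_1\le1/2$ is a small constant. By (3.5) and (3.3),

$$\mathbb P\big(-\sqrt{2u}\le\eta\le-s(r)\text{ on }A(r,R)\big)\ge(c-C\kappa_1)\Lambda^{-n}.$$

Fix $\kappa_1$ so that $C\kappa_1\le c/2$. Then $R\asymp\rho(u)$. On the event just displayed,

$$\sqrt{2u}\,\eta+\tfrac12\eta^2\le-s(r)\sqrt{u/2}\le-\phi(r)\quad\text{on }A(r,R).$$

By (2.2), the event $G_1=\{Z_u\le-\phi(r)\text{ on }A(r,R)\}$ has probability at least $c\Lambda^{-n}$.

Let $G_2=\{\ell_u(x)=0\text{ for all }|x|\ge R\}$. Take $T=\beta R\,\phi(\beta R)$ with $\beta$ a small constant. Lemma 4(d) gives $\mathbb P(\sup_{t\le T}|X_t|\ge R)\le1/4$. Lemma 4(c) gives $\mathbb P(\tau(v)\ge T)\le1/4$ for some $v\ge cu$. So $\ell_v$ vanishes outside $(-R,R)$ with probability at least $1/2$. By independence of increments, $\mathbb P(G_2)\ge2^{-\lceil u/v\rceil}\ge c$.

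Both $G_1$ and $G_2$ are decreasing events of the excursion process. Harris's inequality gives $\mathbb P(G_1\cap G_2)\ge c\Lambda^{-n}$. On this intersection the first condition in $E_u(r)$ holds.

Finally apply (4.2) with $w=8\kappa\rho(u)$. If $\kappa$ is a small enough constant, the condition on $\tau(u)$ removes at most half of this probability. The lengths $\beta R$ and $w$ are admissible, because they lie between $r$ and $\rho(u)$ when $r/\rho(u)$ is small. ∎

**Lemma 11.** *Let $r\le\rho(u)$ be admissible lengths, and put $\varepsilon=r/\rho(u)$. For $\delta\ge0$,*

$$\mathbb P\big(N_u(r)\cap N_{u+\delta}(r)\big)\le C\varepsilon^{\,1+c\min(1,\sqrt{\delta/u})}.\tag{4.3}$$

*If $v\ge2u$, and $r'\le\rho(v)$ are admissible lengths, then*

$$\mathbb P\big(N_u(r)\cap N_v(r')\big)\le C\varepsilon\Big(\frac{r'}{\rho(v)}+\frac{u^2}{v^2}\Big).\tag{4.4}$$

*Proof of (4.3).* Let $n$ be maximal with $r\Lambda^n\le\rho(u)$. We may assume $n\ge2$. By (4.1), $\mathbb P(N_u(r))\le C\varepsilon$. This suffices when $\delta\le u/n^2$, so assume $\delta>u/n^2$.

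The increment $Z'=Z_{u+\delta}-Z_u$ is independent of $Z_u$. Let

$$J=\{1\le k\le n/2:\ Z'\ge\sqrt{2\delta}\,s_k\text{ on }B_k\}.$$

Condition on $Z'$ and apply (4.1) with $b_k=-\sqrt{\delta/u}\,\mathbf 1_{\{k\in J\}}$. This bounds the left side of (4.3) by

$$C\Lambda^{-n}\,\mathbb E\exp\big(-c\sqrt{\delta/u}\,|J|\big).$$

It remains to prove that, for some $c_1>0$,

$$\mathbb P(|J|<c_1n)\le Ce^{-cn}.\tag{4.5}$$

Let $J'$ be the set of $k\le n/2$ such that $Z'+\frac12\eta^2\ge2\sqrt{2\delta}\,s_k$ on $B_k$. By Markov's inequality and (3.1),

$$\mathbb P(J'\not\subset J)\le\sum_{k\le n/2}\mathbb P\big(\tfrac12M(r_k)^2>\sqrt{2\delta}\,s_k\big)\le Cn\sum_{k\le n/2}\frac{s_k}{s_n}\le Ce^{-cn}.$$

By (2.2), $|J'|$ stochastically dominates

$$G(\eta)=\sum_{k\le n/2}\min\Big\{1,\Big(\min_{B_k}\frac{\eta}{s_k}-2\Big)^+\Big\}.$$

Lemma 6 gives $\mathbb EG(\eta)\ge cn$.

Let $\chi$ belong to the Cameron–Martin space $\mathcal H$ of $\eta$. For suitable points $x_k\in B_k$ and suitable signs, depending only on $\chi$,

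$$|G(\eta+\chi)-G(\eta)|\le\sum_k\frac{\pm\chi(x_k)}{s_k}\le\|\chi\|_{\mathcal H}\Big\|\sum_k\frac{\pm\eta(x_k)}{s_k}\Big\|_2\le C\sqrt n\,\|\chi\|_{\mathcal H}.$$

The last step uses (3.1) and the bound $0\le\Gamma(x_j,x_k)/(s_js_k)\le Cs_j/s_k$ for $j\le k$, which follows from (2.1). Gaussian concentration now gives (4.5).

*Proof of (4.4).* Since $Z_u\ge-u$, the event $N_v(r')$ implies that $Z_v-Z_u\le u$ on $\{|x|\ge r''\}$, where $r''=\max\{r',\rho(u^2/v)\}$. This last event is independent of $N_u(r)$.

To bound its probability, apply (4.1) at local time $v-u\ge v/2$. Take inner radius $r''$, outer radius comparable to $\rho(v)$, and $b_k=s(r'')/s_k$. These barriers are high enough because $u\le\sqrt v\,s(r'')$. We obtain the bound $Cr''/\rho(v)$; if no annulus fits, this bound is trivial. By Lemma 4(a), $r''/\rho(v)\le r'/\rho(v)+Cu^2/v^2$. ∎

## 5. Upper bounds over time intervals

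Define

$$H_t(r)=\Big\{\max_{|x|\le r}L^x_t\ge L^*_t-\phi(r)\Big\}.$$

This event contains $\{V_t\le r\}$. The margin $\phi(r)$, here and in $E_u(r)$, is needed only for Theorem 3.

To pass from local time to real time without loss, we use truncated excursion lengths. Fix $U$ with $\rho(U)$ admissible, and put $T_U=U\rho(U)$. For an excursion of length $\zeta$, let $\hat\zeta$ be the minimum of $\zeta$ and the first time at which the excursion's own maximal local time exceeds $4U$. Let $S_v$ be the sum of $\hat\zeta$ over the excursions with label at most $v$.

Then $S_v$ is an increasing functional of the excursion process. Since $X$ spends zero time at $0$,

$$L^0_t\le v\ \text{ and }\ L^*_t\le4U\quad\Longrightarrow\quad t\le S_v.\tag{5.1}$$

**Lemma 12.** *We have $\mathbb P(L^*_t\le4U)\le Ce^{-ct/T_U}$ for all $t\ge0$. There is a constant $\vartheta>0$ such that $\mathbb Ee^{2\vartheta S_{2U}/T_U}\le C$.*

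*Proof.* By Lemma 4(a) and (c), $\mathbb P(L^0_{KT_U}\le4U)\le1/2$ for some constant $K$. On each of the successive time intervals of length $KT_U$, consider the local time gained at the position occupied at the start of that interval. These variables are independent copies of $L^0_{KT_U}$. This gives the first claim.

Lemma 4(c) gives $\mathbf n(\min\{1,\zeta/T_U\})\le C\Phi(1/T_U)\le C/U$. By the Markov property of $\mathbf n$ and translation invariance,

$$\mathbf n(\hat\zeta>T_U+t)\le\mathbf n(\zeta>T_U)\,\mathbb P(L^*_t\le4U)\le CU^{-1}e^{-ct/T_U}.$$

Hence $\mathbf n(e^{2\vartheta\hat\zeta/T_U}-1)\le C/U$ for small $\vartheta$. The exponential formula for Poisson processes gives the second claim. ∎

**Proposition 13.** *Let $r$ and $\rho(U)$ be admissible, with $\varepsilon=r/\rho(U)$ small. Then*

$$\mathbb P\big(\exists t:\ L^0_t\in[U,2U],\ H_t(r)\big)\le Ch(\varepsilon).\tag{5.2}$$

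*Moreover, for all $T\ge0$,*

$$\mathbb P\big(\exists t\ge T:\ L^0_t\in[U,2U],\ H_t(r),\ L^*_t\le4U\big)\le Ch(\varepsilon)e^{-\vartheta T/T_U}.\tag{5.3}$$

*Proof.* Let $R=r\Lambda^n$ be maximal subject to $\phi(R)\le\kappa_2U$, where the small constant $\kappa_2$ is chosen below. Once it is fixed, $\Lambda^{-n}\asymp\varepsilon$ and $n\asymp\log(1/\varepsilon)$.

Divide $[U,2U]$ into $\lceil n^2/\kappa_2\rceil$ intervals of equal length $\delta$. Let $[u,u+\delta]$ be one of them. Let $\mathcal B$ be the event that $H_t(r)$ holds for some $t$ with $L^0_t\in[u,u+\delta]$. We claim that

$$\mathbb E\big[e^{\vartheta S_{u+\delta}/T_U};\,\mathcal B\big]\le C\Lambda^{-n}.\tag{5.4}$$

Summing (5.4) over the intervals gives (5.2). Together with (5.1), it also gives (5.3).

To prove (5.4), put

$$m=\max_{|x|\le r}Z_u(x)\ge0,\qquad W_k=\sup_{w\le\delta}\sup_{|x|\le r_k}|Z_{u+w}(x)-Z_u(x)|,\qquad \Xi=\sum_{k=1}^n\frac{W_k}{\sqrt u\,s_k}.$$

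By Lemma 5 and (3.1),

$$\|m\|_p\le Cp\sqrt u\,s_0,\qquad\|\Xi\|_p\le Cp\Big(n\sqrt{\delta/u}+\frac{s_n}{\sqrt u}\Big)\le Cp\sqrt{\kappa_2},\tag{5.5}$$

with $C$ independent of $\kappa_2$.

If $L^0_t=v\in[u,u+\delta]$, then $\ell_{v-}\le L_t\le\ell_v$. Almost surely $\ell_{u-}=\ell_u$. Therefore $|L^x_t-v-Z_u(x)|\le W_k$ for $|x|\le r_k$. It follows that, on $\mathcal B$,

$$Z_u\le m+\phi(r)+2W_k\quad\text{on }B_k,\qquad1\le k\le n.$$

Since $\phi(r)\le\sqrt{2u}\,s_0$, we get $\mathcal B\subset\bigcup_{j\ge0}\big(\{m\ge j\sqrt{2u}\,s_0\}\cap\mathcal C_j\big)$, where

$$\mathcal C_j=\{Z_u\le(j+2)\sqrt{2u}\,s_0+2W_k\text{ on }B_k\text{ for all }k\}.$$

Condition on the $\sigma$-field $\mathcal G$ generated by the excursions with labels in $(u,u+\delta]$. This fixes the $W_k$ and does not affect the earlier excursions. By (3.1), $\sum_k\min\{1,(j+2)s_0/s_k\}\le C\log(j+2)$. So (4.1) gives

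$$\mathbb P(\mathcal C_j\mid\mathcal G)\le C\Lambda^{-n}(j+2)^Ce^{C_1\Xi},$$

with $C_1$ independent of $\kappa_2$.

The variable $Q_j=e^{\vartheta S_u/T_U}\mathbf 1\{m\ge j\sqrt{2u}\,s_0\}$ is an increasing functional of the excursions with label at most $u$. By Cauchy–Schwarz, Lemma 12, (5.5) and (2.3), we have $\mathbb EQ_j\le Ce^{-cj}$. Given $\mathcal G$, the event $\mathcal C_j$ is decreasing. Harris's inequality therefore gives

$$\mathbb E[Q_j\mathbf 1_{\mathcal C_j}\mid\mathcal G]\le C\Lambda^{-n}e^{-cj}(j+2)^Ce^{C_1\Xi}.$$

Summing over $j$, we find that the left side of (5.4) is at most

$$C\Lambda^{-n}\,\mathbb E\big[e^{\vartheta(S_{u+\delta}-S_u)/T_U}e^{C_1\Xi}\big].$$

By (5.5) and (2.3), we can choose $\kappa_2$ so that $\mathbb Ee^{2C_1\Xi}\le2$. Cauchy–Schwarz and Lemma 12 now give (5.4). ∎

**Proposition 14.** *Let $\varepsilon$ be small, and suppose that $r=\varepsilon D(T)$ and $D(T)/\varepsilon$ are admissible. Then*

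$$\mathbb P\big(\exists t\in[T,2T]:\ H_t(r)\big)\le Ch(\varepsilon).$$

*Proof.* Put $U_i=2^i\phi(D(T))$, so that $\rho(U_0)=D(T)$ and $T_{U_0}=T$. Let $i_0=\lfloor\frac{\alpha-1}3\log_2(1/\varepsilon)\rfloor$. By Lemma 4(a), for $|i|\le i_0$ the length $\rho(U_i)$ lies between $r$ and $D(T)/\varepsilon$, and

$$\varepsilon_i:=r/\rho(U_i)\le C\varepsilon^{2/3},\qquad U_i/\phi(r)\ge c\,4^{i_0}\ge1.$$

We discard the following events, each of probability at most $C\exp(-c2^{i_0})$.

* The event $\{L^0_{2T}>U_{i_0}\}$. Its probability is at most $e^2\exp(-U_{i_0}\Phi(1/T))$, and Lemma 4(c) applies.
* The event $\{L^*_T\le4U_{-i_0}\}$. Here Lemma 12 applies.
* The events $\{\max_{|x|\le r}\ell_{2U_i}(x)>3U_i\}$ for $|i|\le i_0$. Here Lemma 5 and (2.3) apply.

Their total probability is $O(\varepsilon)$.

Outside these events, suppose that $H_t(r)$ holds for some $t\in[T,2T]$. If $L^0_t\le2U_i$ with $|i|\le i_0$, then $L^*_t\le3U_i+\phi(r)\le4U_i$. This is impossible for $i=-i_0$. Hence, for some $|i|\le i_0$, we have both $L^0_t\in[U_i,2U_i]$ and $L^*_t\le4U_i$. By (5.3), the probability of this is at most

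$$C\sum_{|i|\le i_0}h(\varepsilon_i)\exp(-\vartheta T/T_{U_i}).$$

For $i\ge0$ we have $\varepsilon_i\le C2^{-i}\varepsilon$, so $h(\varepsilon_i)\le C2^{-i}(1+i)^2h(\varepsilon)$. For $i<0$ we have $h(\varepsilon_i)\le C2^{|i|/(\alpha-1)}h(\varepsilon)$ and $T/T_{U_i}\ge2^{|i|}$. The sum is therefore $O(h(\varepsilon))$. ∎

## 6. Proofs of the theorems

Let $r$ and $\rho(U)$ be admissible, with $\varepsilon=r/\rho(U)$ small. Define

$$Y(U,r)=\frac{\log^2(1/\varepsilon)}U\int_U^{2U}\mathbf 1_{E_u(r)}\,du.$$

Lemma 10 and (4.3) give

$$\mathbb EY(U,r)\asymp h(\varepsilon),\qquad\mathbb EY(U,r)^2\le C\varepsilon\log^4(1/\varepsilon)\int_0^1e^{-c\sqrt y\log(1/\varepsilon)}\,dy\le Ch(\varepsilon).\tag{6.1}$$

### Proof of Theorem 2

For the upper bound, apply Proposition 14 on the intervals $[2^iT,2^{i+1}T]$, $i\ge0$. By Lemma 4(a), $D(2^iT)\ge c2^{i/2}D(T)$. So the bounds sum to $O(h(\varepsilon))$.

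For the lower bound, choose $U$ with $\kappa U\rho(U)=T$, and let $r=\varepsilon D(T)$. Then $\rho(U)\asymp D(T)$. By (6.1) and Cauchy–Schwarz, $\mathbb P(Y(U,r)>0)\ge ch(\varepsilon)$. On this event there is $u$ with $\tau(u)\ge T$ and $\overline V_{\tau(u)}<r$. ∎

In the next two proofs, the sign $\pm$ is $+$ if $t_*=\infty$ and $-$ if $t_*=0$.

### Proof of Theorem 1(i)

Replacing $f$ by $\max\{f(t),|\log t|^{-2}\}$ preserves monotonicity and the finiteness of $I(f)$. So we may assume $f(t)\ge|\log t|^{-2}$.

Fix $K\ge1$. Put $t_j=2^{\pm j}$ and $\varepsilon_j=K\sup_{[t_j,2t_j]}f$. By monotonicity, $\varepsilon_j\to0$ and $\sum_j h(\varepsilon_j)<\infty$. Since $\varepsilon_j\ge cj^{-2}$, the admissibility conditions of Propositions 13 and 14 hold for large $j$.

By Proposition 14 and the Borel–Cantelli lemma, almost surely, for all large $j$,

$$H_t\big(\varepsilon_jD(t_j)\big)\text{ fails for every }t\in[t_j,2t_j].\tag{6.2}$$

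Since $D(2t_j)\le2D(t_j)$, we get $V_t\ge\frac K2D(t)f(t)$ for all $t$ near $t_*$.

In the same way, (5.2) with $U=t_j$ and $r=\varepsilon_j\rho(t_j)$ gives $V_t\ge cK\rho(L^0_t)f(L^0_t)$ for all $t$ near $t_*$. Here we use that $L_t^0>0$ for $t>0$, and that $L^0_t\to t_*$ as $t\to t_*$. Now let $K\to\infty$. ∎

### Proof of Theorem 1(ii)

**Step 1: reduction.** There is a constant $m\ge1$ with the following property.

* If $t_*=0$, then $\kappa u\rho(u)\ge u^m$ for small $u$. This follows from Lemma 4(a).
* If $t_*=\infty$, then almost surely $\tau(u)\le u^m$ for large $u$. To see this, apply Lemma 4(c) with $u=2^j$ and $x=\rho(u^2)$, and use the Borel–Cantelli lemma and Lemma 4(a).

In both cases, for $u$ near $t_*$, on $E_u(r)$ we have

$$f(\tau(u))\ge f(u^m),\qquad f(u)\ge f(u^m),\qquad D(\tau(u))\ge\kappa\rho(u).\tag{6.3}$$

The last inequality holds because $D(u\rho(u))=\rho(u)$ and $D(t)/t$ is nonincreasing.

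Fix $\beta\in(0,1)$, and put

$$U_j=4^{\pm j},\qquad\varepsilon_j=\min\Big\{\frac1j,\ \beta\inf_{u\in[U_j,2U_j]}f(u^m)\Big\},\qquad r_j=\varepsilon_j\rho(U_j).$$

The sequence $\varepsilon_j$ is nonincreasing, and $\sum_j h(\varepsilon_j)=\infty$. Indeed, if $\varepsilon_j=1/j$ infinitely often, monotonicity already gives $\sum_j\varepsilon_j=\infty$. Otherwise, compare the sum with $I(f)$ using the substitution $t=u^m$.

The terms with $\varepsilon_j<j^{-2}$ have a finite sum. So the series still diverges over

$$\mathcal J=\{j\ge j_0:\ \varepsilon_j\ge j^{-2}\},$$

where $j_0$ is large enough that all lengths below are admissible.

Write $Y_j=Y(U_j,r_j)$. We will show that

$$\text{almost surely, }Y_j>0\text{ for infinitely many }j\in\mathcal J.\tag{6.4}$$

This suffices. For each such $j$, the event $E_u(r_j)$ holds for some $u\in[U_j,2U_j]$. At time $t=\tau(u)$ we have $L^0_t=u$, and (6.3) gives

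$$\overline V_t\le\beta\rho(L_t^0)f(L^0_t),\qquad\overline V_t\le\beta\kappa^{-1}D(t)f(t).$$

Letting $\beta\to0$ then proves the theorem.

**Step 2: correlations.** Let $i<j$ belong to $\mathcal J$, and put $d=j-i$. Take one point from each of the intervals $[U_i,2U_i]$ and $[U_j,2U_j]$, and call them $u<v$. Then $v\ge2u$ and $u/v\le2\cdot4^{-d}$.

Suppose first that $d\le\sqrt{\log i}$. Put $r=\max(r_i,r_j)$. By Lemma 4(a), $r/\rho(u)\le C^d/i=i^{-1+o(1)}$. So (4.3), with $\delta=v-u\ge u$, gives

$$\mathbb EY_iY_j\le C(\log i)^4\,i^{-1-c}.$$

These bounds have a finite sum over all such pairs.

Suppose next that $d>\sqrt{\log i}$. Since $\varepsilon_i,\varepsilon_j\le1/i$, (4.4) gives

$$\mathbb EY_iY_j\le Ch(\varepsilon_i)h(\varepsilon_j)+C(\log j)^4\,i^{-1}16^{-d}.$$

The sum of the last terms over all such pairs is at most $C\sum_i(\log i)^4\,i^{-1}8^{-\sqrt{\log i}}$, which is finite.

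**Step 3: conclusion.** Let $\Sigma_N=\sum_{j\in\mathcal J,\,j\le N}Y_j$. By (6.1) and Step 2,

$$\mathbb E\Sigma_N\to\infty,\qquad\mathbb E\Sigma_N^2\le C\big((\mathbb E\Sigma_N)^2+\mathbb E\Sigma_N+1\big).$$

The Paley–Zygmund inequality shows that $\sum_{j\in\mathcal J} Y_j=\infty$ with positive probability. Each $Y_j$ is finite, so the event in (6.4) has positive probability.

If $t_*=0$, this event belongs to the completed germ $\sigma$-field of $X$, because $\tau(0+)=0$. Blumenthal's zero–one law applies.

If $t_*=\infty$, divide the excursion process into the i.i.d. blocks with labels in $(k,k+1]$, $k\ge0$. A finite permutation of the blocks leaves $\ell_u$ and $\tau(u)$ unchanged for all large $u$. The Hewitt–Savage zero–one law [9] applies.

In both cases (6.4) follows. ∎

### Proof of Theorem 3

Let $\xi(n,k)$ be the number of visits of the walk to $k$ up to time $n$. By Révész's theorem [18], the walk can be coupled with a standard Brownian motion so that, for every $\delta>0$,

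$$\sup_{k\in\mathbb Z}|\xi(n,k)-L^k_n|=o(n^{1/4+\delta})\quad\text{a.s.}$$

The oscillation of $L_n^\cdot$ over unit intervals is also $o(n^{1/4+\delta})$, uniformly in space [3, Section 5]. The variables $\sup_x(L^x_{n+1}-L^x_n)$ are distributed as $L_1^*$, which has all moments, so they are $o(n^\delta)$. Hence

$$\sup_{x\in\mathbb R}\big|\xi(\lfloor t\rfloor,\lfloor x\rfloor)-L^x_t\big|=o(t^{1/3})\quad\text{a.s.}\tag{6.5}$$

For Brownian motion, $\phi(x)=4x$ and $D(t)=\sqrt t/2$.

Suppose $I(f)<\infty$. By (6.2), for all large $n$ the maximum $L^*_n$ exceeds every $L^x_n$ with $|x|\le\frac K4\sqrt nf(n)$ by at least $c\sqrt n/\log^2n$. By (6.5), $|K_n|>\frac K4\sqrt nf(n)$ for all large $n$. Since $K$ is arbitrary, the lower limit is infinite.

Suppose $I(f)=\infty$. Consider the times $t=\tau(u)$ supplied by (6.4). At these times,

$$L^x_t\le L^0_t-\phi(r_j)\ \text{ for }|x|\ge r_j,\qquad\phi(r_j)\ge cu/\log^2u.$$

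By Lemma 4(c) and the Borel–Cantelli lemma, $\tau(u)\le u^{5/2}$ for large $u$. So $\phi(r_j)\ge t^{1/3}$ eventually. By (6.5) and (6.3), with $n=\lfloor t\rfloor$,

$$|K_n|<r_j\le C\beta\sqrt n\,f(n).$$

This happens for infinitely many $n$, and $\beta$ is arbitrary. ∎
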